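\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Corollary~\ref{cor:level}}
\newtheorem*{introC}{Theorem~\ref{thm:count}}
\newtheorem*{introD}{Corollary~\ref{cor:metabelian}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\teich}{Teich}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\dwp}{d_{\mathrm{WP}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

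\title{The Weil--Petersson diameter of Torelli space and of level covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Cavendish--Parlier and of Wu, the Weil--Petersson diameter of the moduli space of genus $g$ surfaces has order $\sqrt g\log g$. We determine the order of the diameter of its standard covers. It is $g^{3/2}$ for the moduli space with level $N$ structure, with constants independent of $N\geq2$, and also for Torelli space. It is $g^{k+1/2}$ for the quotient of Teichm\"uller space by the $k$-th term of the Johnson filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, with fundamental group $\Pi$, Teichm\"uller space $\teich_g$ and mapping class group $\Mod_g$. In the Weil--Petersson (WP) metric the moduli space $\M_g=\teich_g/\Mod_g$ has finite diameter. Addressing a question of Wolpert, Cavendish and Parlier~\cite{CP12} proved that this diameter is at most of order $\sqrt g\log g$. Another proof follows from the work of Rafi and Tao~\cite{RT13}. The matching lower bound is a recent theorem of Wu~\cite{Wu26}.

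We study the same problem for covers of $\M_g$. The most familiar ones are the moduli spaces $\M_g[N]$ of surfaces with a symplectic basis of $H_1(S;\Z/N)$. All of them are covered by Torelli space $\teich_g/\I_g$, where $\I_g$ is the kernel of the action of $\Mod_g$ on $H_1(S;\Z)$. The results above give the lower bound $\sqrt g\log g$ for these spaces. They give no upper bound that is uniform in $N$, and none for Torelli space, which has infinite volume. We know of no earlier work on these diameters.

The Torelli group is the first term of the \emph{Johnson filtration}. Its $k$-th term $\J_g(k)$ consists of the mapping classes acting by inner automorphisms on the largest $k$-step nilpotent quotient of $\Pi$. For a prime $p$, the mod $p$ analogue $\J_g^p(k)$ is a finite index subgroup of $\Mod_g$ containing $\J_g(k)$, see Section~\ref{sub:johnson}. Our main result gives the order of the diameter for all these groups.

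\begin{introA}
For every $k\geq1$ there are constants $c_k,C_k>0$ with the following property. For every $g\geq2$, every prime $p$ and every group $\Gamma$ with $\J_g(k)\leq\Gamma\leq\J_g^p(k)$,
\[
  c_k\,g^{k+1/2}\leq\diam(\teich_g/\Gamma)\leq C_k\,g^{k+1/2}.
\]
\end{introA}

The case $k=1$ solves the problem for level structures.

\begin{introB}
There are universal constants $c,C>0$ such that, for all $g\geq2$ and $N\geq2$,
\[
  c\,g^{3/2}\leq\diam\M_g[N]\leq\diam(\teich_g/\I_g)\leq C\,g^{3/2}.
\]
\end{introB}

So the diameter jumps from $\sqrt g\log g$ to $g^{3/2}$ at level $2$, and raising the level further changes it by a bounded factor only. The lower bounds come from the following count.

\begin{introC}
There is a universal constant $C$ with the following property. Let $X\in\teich_g$ have systole at least $1$, let $G$ be a group of exponent dividing $m\geq2$, and let $\rho\colon\Pi\to G$ be a homomorphism. As $\phi$ ranges over the mapping classes with $\dwp(X,\phi X)\leq R$, the homomorphisms $\rho\circ\phi_*$ fall into at most
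\[
  m^{C\sqrt g\,R}\,(gm)^{Cg}
\]
conjugacy classes.
\end{introC}

This is a discrete counterpart of Wu's bound $\exp(Cg+C\sqrt g\,R)$ for the volume of the thick part of a ball in $\M_g$ centered at a thick surface~\cite{Wu26}. His proof uses the Ricci curvature along geodesics that minimize in $\M_g$, whereas ours is combinatorial and keeps track of the marking. The count also shows that nilpotent quotients of $\Pi$ cannot be replaced by solvable ones.

\begin{introD}
Let $g\geq3$ and let $\Gamma$ be the group of mapping classes acting by inner automorphisms on the metabelian quotient $\Pi/\Pi''$. Then $\teich_g/\Gamma$ has infinite diameter.
\end{introD}

\subsection*{Outline of the proof}
Both bounds compare WP distance with the number of integer parameters needed to describe a mapping class. A path of length $\sqrt g$ accounts for about $g$ parameters, while $\Mod_g/\J_g(k)$ depends on about $g^{k+1}$ of them.

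For the upper bound we pass through noded surfaces. By an estimate of Wolpert, a multitwist about curves of total length $O(g)$ moves a surface by $O(\sqrt g)$, whatever its exponents. We fix a surface made of $g$ handles in a row, and we represent every coset of $\J_g(k)$ by a product of $O(g^k)$ such multitwists. For $k=1$ we run Gaussian elimination in parallel and use the bounded generation of $\Sp(4,\Z)$ (Proposition~\ref{prop:symplectic}). For larger $k$ we show that the image of the Johnson homomorphism is spanned by elements involving few handles (Lemma~\ref{lem:span}), and we shuffle the row so that these handles become neighbours (Lemma~\ref{lem:shuffle}).

For the lower bound we follow a path of length $R$ with a net of points on the surface, and we replace a point only when the metric near it has changed by a definite amount. This happens $O(\sqrt g\,R)$ times. The twisting in a thin collar is not followed. It enters only through an exponent, which matters modulo $m$. The whole process then has a short encoding (Lemma~\ref{lem:encoding}).

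Several of the tools are borrowed. Cavendish and Parlier~\cite{CP12} already exploit the fact that simultaneous moves cost the square root of their number. Our elimination scheme is a symplectic version of the linear depth circuits of Kutin, Moulton and Smithline~\cite{KMS07}, and the shuffles are the swap networks of O'Gorman, Huggins, Rieffel and Whaley~\cite{OHRW19}. The use of FI-modules to control Johnson images is due to Church and Putman~\cite{ChP15}. Because of that step, we have no explicit value for $C_k$ when $k\geq2$. Lemma~\ref{lem:encoding} is a variant of a theorem of Sleator, Tarjan and Thurston~\cite{STT92}, proved here with the normal form of Cartier and Foata~\cite{CF69}.

\section{Set up}

We collect the notation and the published results used in the proofs. The letter $C$ denotes a constant that may change from line to line and never depends on $g$.

\subsection{Weil--Petersson distance}
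A tangent vector at $X\in\teich_g$ is represented by a unique harmonic Beltrami differential $\mu$, and its WP norm is given by $\|\mu\|^2=\int_X|\mu|^2\,dA$. For $\Gamma\leq\Mod_g$ we have
\[
  \diam(\teich_g/\Gamma)=\sup_{Y,Z\in\teich_g}\ \inf_{\gamma\in\Gamma}\dwp(Y,\gamma Z).
\]
This quantity can only decrease when $\Gamma$ grows. By~\cite[Theorem~1.2]{CP12},
\begin{equation}\label{eq:CP}
  \diam\M_g\leq C\sqrt g\log g.
\end{equation}

The action of $\Mod_g$ extends by isometries to the WP completion of $\teich_g$. Wolpert~\cite{Wol08} proved that the stratum of the completion where a multicurve $\mathcal C$ is pinched lies within distance $\sqrt{2\pi\ell_X(\mathcal C)}$ of $X$, where $\ell_X(\mathcal C)$ is the total length of $\mathcal C$. The Dehn twists $T_c$, $c\in\mathcal C$, fix this stratum pointwise. Hence every product $\phi$ of powers of these twists satisfies
\begin{equation}\label{eq:twist}
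  \dwp(X,\phi X)\leq2\sqrt{2\pi\ell_X(\mathcal C)}.
\end{equation}

Every smooth path in $\teich_g$ has a \emph{horizontal lift} starting at any prescribed representative~\cite{Tro92}. This is a smooth family $(h_t)$ of hyperbolic metrics on $S$ whose derivative is the real part of a holomorphic quadratic differential. If $\mu_t$ is the harmonic Beltrami differential representing the velocity, then $|\dot h_t|\leq2|\mu_t|\,h_t$ pointwise. So the length $\ell_t(c)$ of a fixed path $c$ in $S$ satisfies
\begin{equation}\label{eq:speed}
  \Bigl|\frac{d}{dt}\log\ell_t(c)\Bigr|\leq\max_c|\mu_t|.
\end{equation}
In the universal cover, the mean value inequality for holomorphic functions gives, for a harmonic $\mu$,
\begin{equation}\label{eq:mean}
  |\mu(x)|\leq C\int_{B(x,1)}|\mu|\,dA.
\end{equation}

\subsection{Thin parts}
Given a hyperbolic metric on $S$, let $\delta(x)$ be the length of the shortest essential loop based at $x$. The function $\delta$ is $2$-Lipschitz. Put $\Theta(s)=\{\delta\leq s\}$. For a primitive $\gamma\in\Pi$, let $U(\gamma,s)$ be the set of points of the universal cover moved at most $s$ by $\gamma$. It is empty or is a convex neighbourhood of the axis of $\gamma$, possibly of width zero.

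For $s\leq1$, the collar theorem~\cite[Chapter~4]{Bus92} shows that the nonempty sets $U(\gamma,s)$ are the components of the preimage of $\Theta(s)$, and that the stabilizer of $U(\gamma,s)$ is $\langle\gamma\rangle$. If a component of $\Theta(s)$ has core geodesic of length $\ell$, then at its points at distance $d$ from the core
\begin{equation}\label{eq:collar}
  \sinh(\delta/2)=\cosh(d)\sinh(\ell/2).
\end{equation}
It follows that each component has area at most $4\sinh(s/2)$.

\subsection{A row of handles}\label{sub:row}
Let $\Sigma_n$ be the rectangle $[0,n]\times[0,1]$ with a handle attached inside each of its $n$ unit squares, always in the same way. The $i$-th handle carries classes $a_i,b_i$, and together these form a symplectic basis of $H_n=H_1(\Sigma_n;\Z)$. The group $\Mod(\Sigma_n)$ of mapping classes fixing the boundary surjects onto $\Sp(2n,\Z)$, see~\cite{FM12}. Permutations of $\{1,\dots,n\}$ act symplectically on $H_n$ by permuting the indices.

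A \emph{window} of width $w$ in $\Sigma_n$ is a union of $w$ consecutive squares with their handles. We identify it with $\Sigma_w$ by a translation. Two windows are \emph{disjoint} if they have no square in common.

We view $S$ as $\Sigma_g$ glued along its boundary to a second rectangle $[0,g]\times[0,1]$, without handles. Extension by the identity is a surjection $\Mod(\Sigma_g)\to\Mod_g$. The segments $\{i\}\times[0,1]$ of the two rectangles form $g-1$ closed curves. They cut $S$ into two one-holed tori and $g-2$ two-holed tori, and the latter are translates of each other.

On each of these three models, fix once and for all a hyperbolic metric with geodesic boundary. We require a pants decomposition whose curves, including the boundary, have length $1$, and we require the gluing maps to be isometries of the boundary curves. Let $X_g\in\teich_g$ be the resulting surface. Its systole is $1$ by the collar theorem. For a fixed curve $c\subset\Sigma_w$, the copies of $c$ in all windows have length on $X_g$ bounded independently of $g$. For $\phi\in\Mod(\Sigma_g)$ we write
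\[
  |\phi|=\dwp(X_g,\phi X_g),
\]
so that $|\phi\psi|\leq|\phi|+|\psi|$ and $|\phi^{-1}|=|\phi|$.

\subsection{The Johnson filtration}\label{sub:johnson}
Let $\Pi=\Pi_1\geq\Pi_2\geq\cdots$ be the lower central series. For a prime $p$, let $\Pi^p_j$ consist of the $x\in\Pi$ such that $x-1$ lies in the $j$-th power of the augmentation ideal of $\F_p[\Pi]$. This is the Zassenhaus filtration. We have $\Pi_j\leq\Pi^p_j$ and $\Pi/\Pi^p_2=H_1(S;\F_p)$. The groups $\J_g(k)\leq\J^p_g(k)$ consist of the mapping classes acting by inner automorphisms on $\Pi/\Pi_{k+1}$ and on $\Pi/\Pi^p_{k+1}$ respectively.

Similarly, let $J_n(k)\leq\Mod(\Sigma_n)$ be the kernel of the action on the largest $k$-step nilpotent quotient of $\pi_1(\Sigma_n)$, with base point on the bottom edge. The image of $J_g(k)$ in $\Mod_g$ lies in $\J_g(k)$. The \emph{Johnson homomorphism}~\cite{Joh83,Mor93} takes its values in $\mathrm{Hom}(H_n,L_{k+1})$, where $L_{k+1}\subset H_n^{\otimes(k+1)}$ is the degree $k+1$ part of the free Lie ring on $H_n$. Identifying $H_n$ with its dual by the intersection form, we write it as
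\[
  \tau_k\colon J_n(k)\longrightarrow H_n^{\otimes(k+2)}.
\]
We use three standard properties.
\begin{enumerate}
\item[(J1)] The kernel of $\tau_k$ is $J_n(k+1)$.
\item[(J2)] For $\psi\in\Mod(\Sigma_n)$ and $\phi\in J_n(k)$ we have $\tau_k(\psi\phi\psi^{-1})=\psi_*\tau_k(\phi)$.
\item[(J3)] The inclusion of a window sends $J_w(k)$ into $J_n(k)$, and $\tau_k$ commutes with the induced maps.
\end{enumerate}
By (J1) and (J2), the group $J_n(1)/J_n(k)$ is finitely generated and nilpotent.

\section{Multitwists and the upper bound}

In this section the constants may depend on $k$.

\subsection{Simultaneous twists}
Call a subset of $\Mod(\Sigma_w)$ \emph{twist-bounded} if it is contained in a finite product $\langle T_{c_1}\rangle\cdots\langle T_{c_M}\rangle$ of cyclic groups generated by Dehn twists.

\begin{lemma}\label{lem:layer}
Fix $W$, and fix a twist-bounded set $\A_w\subset\Mod(\Sigma_w)$ for each $w\leq W$. There is a constant $C$ such that, for all $g$, every product $\phi$ of elements of these sets placed in pairwise disjoint windows of $\Sigma_g$ satisfies $|\phi|\leq C\sqrt g$.
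\end{lemma}

\begin{proof}
Mapping classes supported in disjoint windows commute. We can therefore write $\phi$ as a product of a bounded number of factors, each of which is a product of powers of twists about copies of a single curve in disjoint windows. The curve comes from a fixed finite list. Its copies are disjoint and have total length at most $Cg$ on $X_g$. Apply~\eqref{eq:twist} to each factor.
\end{proof}

\begin{lemma}\label{lem:local}
For all $w\geq2$ and $k\geq1$ there is a twist-bounded set $\A_w(k)\subset\Mod(\Sigma_w)$ which meets every coset of $J_w(k)$.
\end{lemma}

\begin{proof}
By a theorem of Tavgen'~\cite{Tav91}, the group $\Sp(2w,\Z)$ with $w\geq2$ is a finite product of its root subgroups. Let $t_x$ be the transvection along $x\in H_w$. A long root subgroup is $\langle t_x\rangle$ for a basis vector $x$. A short root subgroup is $\{t_{x+y}^nt_x^{-n}t_y^{-n}\mid n\in\Z\}$ for basis vectors $x,y$ in different handles. All these transvections are induced by Dehn twists, which proves the case $k=1$.

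Next, a nilpotent group generated by $x_1,\dots,x_s$ is a finite product of the groups $\langle x_i\rangle$, with repetitions. This follows by induction on the class $c$. Indeed, the last nontrivial term of the lower central series is central and generated by the finitely many commutators $[x_{i_1},\dots,x_{i_c}]$, and
\[
  [x_{i_1},x_{i_2},\dots,x_{i_c}]^n=[x_{i_1}^n,x_{i_2},\dots,x_{i_c}].
\]
The group $J_w(1)$ is generated by twists about separating curves and by bounding pair maps $T_cT_{c'}^{-1}$, where $c$ and $c'$ are disjoint~\cite{Pow78,Put07}. Finitely many of these generate the nilpotent group $J_w(1)/J_w(k)$, and each of them generates a twist-bounded cyclic group. So some twist-bounded subset of $J_w(1)$ surjects onto $J_w(1)/J_w(k)$. Its product with $\A_w(1)$ is the required set.
\end{proof}

\subsection{The symplectic group}

\begin{proposition}\label{prop:symplectic}
Every $A\in\Sp(2g,\Z)$ is induced by some $\phi\in\Mod(\Sigma_g)$ with $|\phi|\leq Cg^{3/2}$.
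\end{proposition}

\begin{proof}
Let $P_i\cong\Sp(4,\Z)$ be the subgroup acting only on the handles $i$ and $i+1$. A \emph{staircase} is a product $A_1A_2\cdots A_{g-1}$ with $A_j\in P_j$. Recall that $\Sp(4,\Z)$ is transitive on primitive vectors, and on pairs of vectors with intersection number $1$.

Suppose that $A$ fixes $a_j$ and $b_j$ for all $j<i$, where $i\leq g-2$. Then $Aa_i$ and $Ab_i$ involve only the handles $i,\dots,g$. For $j=g-1,\dots,i$ in turn, choose $A_j\in P_j$ which sends the component of the current image of $a_i$ in the handles $j,j+1$ to a nonnegative multiple of $a_j$. As $Aa_i$ is primitive, we obtain a staircase $s$ with $sAa_i=a_i$.

In the same way, elements of $P_{g-1},\dots,P_{i+1}$ move $sAb_i$ into the handles $i,i+1$, and they fix $a_i$. One more element, of $P_i$, then fixes $a_i$ and sends this vector to $b_i$. We obtain a second staircase $s'$ such that $s'sA$ fixes $a_j$ and $b_j$ for all $j\leq i$. After doing this for $i=1,\dots,g-2$ we are left with an element of $P_{g-1}$. Thus $A^{-1}$ is a product $s_n\cdots s_1$ of $n\leq2g$ staircases.

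Give the factor of $s_j$ in $P_i$ the time $2j+g-i$. Within one staircase, times increase from right to left. Factors in $P_i$ and $P_{i'}$ commute unless $|i-i'|\leq1$, and in that case the factor in the later staircase has the later time. So we may sort all the factors by time without changing the product. Two factors with the same time have $|i-i'|\geq2$, so they act in disjoint windows of width $2$. There are at most $5g$ times. Lift each factor to $\A_2(1)$ and apply Lemma~\ref{lem:layer} at each time. This gives a lift of $A^{-1}$ of norm at most $Cg^{3/2}$, and we take its inverse.
\end{proof}

\subsection{The image of the Johnson homomorphism}
Fix $k\geq1$, and put
\[
  r=k+2,\qquad V(n)=\tau_k(J_n(k))\subset H_n^{\otimes r}.
\]
By (J2) and (J3), every injection $\{1,\dots,n\}\to\{1,\dots,n'\}$ sends $V(n)$ into $V(n')$. For $I\subset\{1,\dots,g\}$, let $V_I\subset V(g)$ be the image of $V(|I|)$ under a bijection onto $I$. It does not depend on the bijection and it increases with $I$. For a permutation $\theta$ we have $\theta V_I=V_{\theta I}$.

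In the language of~\cite{CEFN14}, the groups $V(n)$ form a sub-FI-module of $n\mapsto H_n^{\otimes r}$. The latter is finitely generated, since a basis tensor involves at most $r$ handles. By~\cite[Theorem~A]{CEFN14}, a submodule of a finitely generated FI-module over $\Z$ is finitely generated. Hence there is $w=w(k)$ such that
\begin{equation}\label{eq:FI}
  V(g)=\sum_{|I|=w}V_I\qquad\text{for all }g\geq w.
\end{equation}
This sum has too many terms for our purpose. The next lemma reduces their number to $O(g^r)$.

\begin{lemma}\label{lem:span}
Let $u=w+r$ and $g\geq u$. Then $V(g)$ is spanned by the groups $V_I$ for which $I$ is a union of at most $r$ intervals, each with at most $u$ elements.
\end{lemma}

\begin{proof}
Let $V'$ be the span of these groups. By~\eqref{eq:FI} it suffices to prove that $V_I\subset V'$ when $|I|=w$. We use induction on the sum of the elements of $I$. If fewer than $r$ elements $j\in I$ satisfy $j\geq2$ and $j-1\notin I$, then $I$ is a union of at most $r$ intervals, and we are done.

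Otherwise choose a set $Q$ of $r$ such elements, and put $Q^-=\{j-1\mid j\in Q\}$. The transpositions $\sigma_j=(j-1\ \ j)$, $j\in Q$, have disjoint supports. Given $x\in V_I$, set
\[
  y=\prod_{j\in Q}(1-\sigma_j)\,x\ \in V_{I\cup Q^-}.
\]
Expanding the product writes $x-y$ as a sum of elements of groups $V_{I'}$, where $I'$ has $w$ elements and a smaller sum than $I$. So $x-y\in V'$ by induction.

The basis tensors occurring in $x$ involve no handle of $Q^-$. If such a tensor does not involve the handle $j\in Q$, it is killed by $1-\sigma_j$. The remaining tensors involve all $r$ handles of $Q$, and hence no other handle. Therefore $y$ involves only the handles of $Q\cup Q^-$.

For each $j\in Q$ choose an interval with $u$ elements containing $j-1$ and $j$, and let $I''$ be the union of these intervals. Since $|I\cup Q^-|=u\leq|I''|$, some permutation fixes $Q\cup Q^-$ pointwise and sends $I\cup Q^-$ into $I''$. This permutation fixes $y$. Hence $y\in V_{I''}\subset V'$, and so $x\in V'$.
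\end{proof}

\subsection{Shuffling the handles}

\begin{lemma}\label{lem:shuffle}
Fix $W$. Let $E_1,\dots,E_n$, with $n\geq2$, be a partition of $\{1,\dots,g\}$ into nonempty sets with at most $W$ elements, and let
\[
  x=\sum_{\alpha<\beta}x_{\alpha\beta},\qquad x_{\alpha\beta}\in V_{E_\alpha\cup E_\beta}.
\]
Then $x=\tau_k(\phi)$ for some $\phi\in J_g(k)$ with $|\phi|\leq Cg^{3/2}$, where $C$ depends only on $k$ and $W$.
\end{lemma}

\begin{proof}
Choose a permutation which turns $E_1,\dots,E_n$ into consecutive intervals. By Proposition~\ref{prop:symplectic} it is induced by a mapping class $\psi_0$ with $|\psi_0|\leq Cg^{3/2}$.

We now perform $n$ rounds. In round $j$ we exchange the sets in the places $i$ and $i+1$, for all $i<n$ with $i\equiv j\pmod 2$. This is the odd--even transposition scheme: it reverses the row and exchanges each pair of sets exactly once~\cite[Section~5.3.4]{Knu98}. The pairs exchanged in one round occupy disjoint windows, of widths between $2$ and $2W$. By Lemmas~\ref{lem:layer} and~\ref{lem:local}, the permutation of round $j$ is induced by some $\psi_j$ with $|\psi_j|\leq C\sqrt g$. Put $\Psi_j=\psi_j\cdots\psi_0$, and let $\theta_j$ be the permutation it induces.

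If $E_\alpha$ and $E_\beta$ are exchanged in round $j$, then $\theta_{j-1}(E_\alpha\cup E_\beta)$ is the set of handles of a window, say of width $w'$. By (J3), the tensor $\theta_{j-1}x_{\alpha\beta}$ is the image under $\tau_k$ of an element of $J_{w'}(k)$ placed in this window. By (J1) we may take this element in $\A_{w'}(k+1)$. Let $f_j\in J_g(k)$ be the product of these elements over the pairs exchanged in round $j$. Lemma~\ref{lem:layer} gives $|f_j|\leq C\sqrt g$. Finally set
\begin{align*}
  \phi&=(\Psi_{n-1}^{-1}f_n\Psi_{n-1})\cdots(\Psi_0^{-1}f_1\Psi_0)\\
      &=\Psi_{n-1}^{-1}\,f_n\psi_{n-1}\,f_{n-1}\psi_{n-2}\cdots f_1\psi_0.
\end{align*}
The first expression and (J2) show that $\phi\in J_g(k)$ and $\tau_k(\phi)=x$. The second gives $|\phi|\leq2\sum_j|\psi_j|+\sum_j|f_j|\leq Cg^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $k\geq1$, every coset of $J_g(k)$ in $\Mod(\Sigma_g)$ contains an element $\phi$ with $|\phi|\leq Cg^{k+1/2}$.
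\end{proposition}

\begin{proof}
The case $k=1$ is Proposition~\ref{prop:symplectic}. By (J1), to pass from $k$ to $k+1$ it suffices to write every $x\in V(g)$ as $\tau_k(\phi)$ with $|\phi|\leq Cg^{k+3/2}$. For any bounded range of $g$ this follows from Lemmas~\ref{lem:layer} and~\ref{lem:local}, with a single window of width $g$. So assume that $g$ is large.

For $s=0,\dots,r$, cut $\{1,\dots,g\}$ after every integer congruent to $su$ modulo $(r+1)u$. This gives $r+1$ partitions, each into at least $r$ \emph{blocks} of size at most $(r+1)u$. An interval with at most $u$ elements is cut by at most one of the partitions. Hence, given $r$ such intervals, some partition cuts none of them. By Lemma~\ref{lem:span}, $V(g)$ is spanned by the groups $V_I$ for which $I$ is a union of $r$ blocks of one partition.

Fix one of the partitions. A set of $r-1$ blocks meets at most $(r-1)g^{r-2}$ other sets of $r-1$ blocks. By greedy colouring, these sets can be divided into at most $rg^{r-2}=rg^k$ families, each consisting of pairwise disjoint sets. A family defines a coarser partition $(E_\alpha)$ of $\{1,\dots,g\}$: merge the blocks in each member of the family, and leave the other blocks alone. Its parts have bounded size. Every union of $r$ blocks is contained in $E_\alpha\cup E_\beta$ for two distinct parts of one of these coarser partitions.

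Thus $x$ is a sum of at most $r(r+1)g^k$ elements to which Lemma~\ref{lem:shuffle} applies. The product of the resulting mapping classes has norm at most $Cg^{k+3/2}$.
\end{proof}

\section{Counting and the lower bound}

Throughout Sections~\ref{sub:graphs} to~\ref{sub:net}, $G$ is a group of exponent dividing $m\geq2$.

\subsection{Moves on labelled graphs}\label{sub:graphs}
Fix positive integers $D$ and $K$. A \emph{labelled graph} is a finite graph, possibly with loops and multiple edges, with two extra structures. Each oriented edge has a label in $G$, which is inverted when the orientation is reversed. The oriented edges leaving any one vertex carry distinct numbers in $\{1,\dots,D\}$.

A \emph{word} at a vertex $v$ is a walk from $v$ consisting of at most $K$ steps. Each step either crosses an edge or runs $j$ times around a loop, with $0\leq j<m$. A word is specified by its edge numbers and exponents. It has an end vertex, and a label which is the product of the labels along it.

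We allow two kinds of \emph{moves}, each made at a vertex $v$ called its \emph{anchor}.
\begin{itemize}
\item A \emph{deletion} removes $v$ and the edges at $v$.
\item An \emph{insertion} creates a vertex $u$ and at most $D$ edges from $u$. Each new edge is given by a word at $v$ and takes the label of this word. It either joins $u$ to the end vertex of the word, or is a loop at $u$. Its two orientations receive prescribed unused numbers.
\end{itemize}
The \emph{type} of a move consists of all its data except the anchor. The number of types is at most $m^{B_0}$, where $B_0$ depends only on $D$ and $K$.

\begin{lemma}\label{lem:encoding}
There is $B=B(D,K)$ such that, from a given labelled graph with $n_0$ vertices, at most $m^{B(n_0+n)}$ isomorphism classes of labelled graphs can be reached by at most $n$ moves.
\end{lemma}

\begin{proof}
The \emph{support} of a deletion consists of the anchor and its neighbours. The support of an insertion consists of the anchor, the vertices visited by its words, and the new vertex. A move depends only on the edges at the vertices of its support, and it creates or removes only edges with both ends in its support. So two consecutive moves with disjoint supports can be interchanged, without changing their types, their supports or the result.

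Consider a sequence of at most $n$ moves. Define the \emph{height} of a move to be $1$ plus the largest height of an earlier move whose support meets its own, or $1$ if there is no such move. By interchanging consecutive moves with disjoint supports we can sort the sequence by height. Moves of the same height have disjoint supports, so they have distinct anchors and can be made in any order.

Let $n_j$ be the number of moves of height $j$, and let $\mathcal H_j$ be the graph obtained after all moves of height at most $j$. A move of height $j+1$ can be applied directly to $\mathcal H_j$. Its support contains a vertex of $\mathcal H_j$ which belongs to the support of a move of height $j$, and its anchor is within distance $K$ of that vertex. The anchors of height $j+1$ thus lie in a set of at most $B_1n_j$ candidates, where $B_1=B_1(D,K)$. This set is determined by the moves of height at most $j$. For height $1$, the candidates are the $n_0$ initial vertices.

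Order the vertices by their creation, and make the moves of each height in the order of their anchors. Going through the heights in turn, record one bit for each candidate, saying whether it is an anchor, and record the types of the moves. This uses at most $n_0+B_1n$ bits and $n$ types. The record determines the final graph, one height after the other. Hence there are at most $2^{n_0+B_1n}m^{B_0n}$ outcomes.
\end{proof}

\subsection{Graphs adapted to a metric}
Set $\eps=1/100$. A \emph{drawn graph} is a finite graph with a map to $S$, which need not be injective. Homotopies of paths will always fix the endpoints. A drawn graph is \emph{adapted} to a hyperbolic metric if the following hold.
\begin{enumerate}
\item[(a)] Every point with $\delta\geq2\eps$ is within distance $2\eps$ of a vertex.
\item[(b)] Every path of length at most $12\eps$ between vertices is homotopic to an edge joining them, unless it is a contractible loop at a single vertex.
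\item[(c)] Any two distinct vertices in the same component of $\Theta(12\eps)$ are joined by an edge which is homotopic into that component.
\end{enumerate}
A path has \emph{size} at most $n$ if it is a concatenation of at most $n$ pieces, each of which has length at most $\eps$ or lies in $\Theta(2\eps)$.

\begin{lemma}\label{lem:paths}
In an adapted graph, every point of $S$ is joined to a vertex by a path of size at most $3$. Every path of size at most $n$ between vertices is homotopic to a product of at most $2n$ factors, each of which is an edge or a power of a loop edge.
\end{lemma}

\begin{proof}
Starting from a point of $S$, move inside $\Theta(2\eps)$, if necessary, to a point with $\delta\geq2\eps$. Then use (a) to reach a vertex by a segment of length at most $2\eps$. This proves the first statement. Call such a path a \emph{connector}.

Given a path with $n$ pieces, insert a connector and its reverse at each break point. We obtain $n$ paths between vertices. Each consists of portions lying in $\Theta(2\eps)$ and of other portions of total length at most $5\eps$. If there is no portion of the first kind, we apply (b).

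Otherwise the path lies in a component of $\Theta(12\eps)$, because $\delta$ is $2$-Lipschitz. The fundamental group of this component, based at the initial vertex, is generated by a loop of length at most $12\eps$. By (b) this loop is homotopic to an edge $z$. Our path is then homotopic to $z^je$ for some $j\in\Z$, where $e$ is the edge given by (c), and $e$ is omitted if the two vertices coincide.
\end{proof}

Given $\rho\colon\Pi\to G$, we label a drawn graph as follows. Choose a lift $\tilde v$ of each vertex $v$ to the universal cover. If a path from $v$ to $v'$ lifts to a path from $\tilde v$ to $\gamma\tilde v'$, its label is $\rho(\gamma)$. Labels depend only on homotopy classes, and they multiply under concatenation.

\subsection{Following a path of metrics}\label{sub:net}

\begin{theorem}\label{thm:count}
There is a universal constant $C$ with the following property. Let $X\in\teich_g$ have systole at least $1$, let $G$ be a group of exponent dividing $m\geq2$, and let $\rho\colon\Pi\to G$ be a homomorphism. As $\phi$ ranges over the mapping classes with $\dwp(X,\phi X)\leq R$, the homomorphisms $\rho\circ\phi_*$ fall into at most
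\[
  m^{C\sqrt g\,R}\,(gm)^{Cg}
\]
conjugacy classes.
\end{theorem}

\begin{proof}
All constants in this proof are universal. Fix a metric $h_0$ representing $X$. Given $\phi$, join $X$ to $\phi X$ by a smooth path of length at most $R+1$, and let $(h_t)_{t\in[0,1]}$ be its horizontal lift. There is an isometry $f\colon(S,h_0)\to(S,h_1)$ in the class $\phi$. A subscript $t$ will refer to the metric $h_t$.

For $v\in S$, let $\nu_t(v)$ be the maximum of $|\mu_t|$ on the closed $h_t$-ball of radius $1$ about $v$. Inequality~\eqref{eq:speed} has the following consequence.
\begin{enumerate}
\item[$(*)$] Suppose that $\int_I\nu_t(v)\,dt\leq1/2$ for a time interval $I$. If a path starting at $v$ has length at most $1/2$ at some time in $I$, then its lengths at any two times in $I$ differ by a factor less than $2$.
\end{enumerate}
Indeed, as long as its length is at most $1$, the path stays in the ball, so that the logarithm of its length varies at rate at most $\nu_t(v)$. Since $e^{1/2}<2$, the length never reaches $1$.

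Choose times $0=t_0<\dots<t_L=1$ with $\int_{t_{i-1}}^{t_i}\max_S|\mu_t|\,dt\leq1/4$. We construct drawn graphs $\G_0,\dots,\G_L$, starting from the empty graph. A vertex never moves on $S$. At time $t_i$, a vertex $v$ born at time $b$ is \emph{expired} if
\[
  \int_b^{t_i}\nu_t(v)\,dt\geq1/4.
\]
As long as there is a point with $\delta_{t_i}>\eps$ whose $h_{t_i}$-distance to every unexpired vertex exceeds $\eps$, we create a vertex $u$ at such a point. We attach two kinds of edges to $u$, using all the vertices present, expired or not.
\begin{itemize}
\item There is one \emph{short edge} for each geodesic segment of length at most $24\eps$ from $u$ to a vertex. This includes loops at $u$, except the constant one. A loop and its reverse give the same edge.
\item There is one \emph{bridge} from $u$ to each other vertex lying in the same component of $\Theta_{t_i}(24\eps)$. It is a path in that component, chosen as in Claim~\ref{claim:size} below.
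\end{itemize}
The creation of vertices stops by compactness. We then delete the expired vertices, and we call the result $\G_i$.

The graph $\G_0$ depends only on $h_0$, and we fix it once and for all. It has no bridges, because $X$ has systole at least $1$. The \emph{life} of a vertex is the closed interval from its birth to its deletion, or to time $1$. The integral of $\nu_t(v)$ over the life of $v$ is at most $1/2$, so $(*)$ applies on this interval. Applying it to loops, we get the following statement, for any lift $\tilde v$ and any times $t,t'$ in the life of $v$:
\begin{equation}\label{eq:stable}
  \tilde v\in U_t(\gamma,s)\ \text{ and }\ s\leq1/2\quad\Longrightarrow\quad\tilde v\in U_{t'}(\gamma,2s).
\end{equation}

\begin{claim}\label{claim:size}
The bridges can be chosen so that every edge has bounded size at the time of its creation.
\end{claim}

\begin{proof}
Short edges have size at most $24$. For a bridge, move from each endpoint along the perpendicular to the core geodesic, and stop on reaching $\Theta(2\eps)$ or the core. By~\eqref{eq:collar}, the quantity $\cosh d$ decreases by a factor at most $\sinh(12\eps)/\sinh(\eps)<13$. So each of these two segments has length at most $\log26$. If the core has length at most $2\eps$, join the two stopping points inside $\Theta(2\eps)$. Otherwise both lie on the core, whose length is at most $24\eps$, and we join them along it.
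\end{proof}

\begin{claim}\label{claim:degree}
Distinct lifts of vertices of $\G_i$ are at distance at least $\eps/2$ at time $t_i$, and throughout $[t_i,t_{i+1}]$ if $i<L$. Each $\G_i$ has at most $Cg$ vertices, and all graphs occurring in the construction have bounded degree.
\end{claim}

\begin{proof}
Take two vertices of $\G_i$, possibly equal. When the later one was created, neither had expired. So distinct lifts of them were at distance more than $\eps$, and $(*)$ gives the first statement. The discs of radius $\eps/4$ about the vertices of $\G_i$ are therefore embedded and disjoint. As $S$ has area $4\pi(g-1)$, there are at most $Cg$ vertices.

A graph occurring at time $t_i$ has its vertices among those of $\G_{i-1}$ and $\G_i$, and both sets have the above separation for $h_{t_i}$. By $(*)$, each short edge has $h_{t_i}$-length at most $48\eps$. Packing discs in the hyperbolic plane bounds the number of short edges at a vertex.

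By~\eqref{eq:stable}, the two ends of a bridge lie in one component of $\Theta_{t_i}(48\eps)$. The discs of radius $\eps/4$ about the vertices in such a component lie in a single component of $\Theta_{t_i}(49\eps)$, which has bounded area. So there are boundedly many such vertices. Since two vertices are joined by at most one bridge, the degree is bounded.
\end{proof}

\begin{claim}\label{claim:adapted}
The graph $\G_i$ is adapted to $h_{t_i}$. For $i\geq1$, so are $\G_{i-1}$ and the graphs obtained from it while vertices are created at time $t_i$.
\end{claim}

\begin{proof}
Condition (a) holds for $\G_i$ by construction. The other graphs contain $\G_{i-1}$. By~\eqref{eq:speed}, the metrics $h_{t_{i-1}}$ and $h_{t_i}$ are $e^{1/4}$-bi-Lipschitz. So a point with $\delta_{t_i}\geq2\eps$ has $\delta_{t_{i-1}}>\eps$. It is thus within $h_{t_{i-1}}$-distance $\eps$, and hence within $h_{t_i}$-distance $2\eps$, of a vertex of $\G_{i-1}$.

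Now take two vertices $u,v$ of one of these graphs, and let $b$ be the time at which the later one was created. Both are alive on $[b,t_i]$. By $(*)$, a path between them of $h_{t_i}$-length at most $12\eps$ has $h_b$-length at most $24\eps$. Its homotopy class was therefore given a short edge, unless it is that of a constant loop. This proves (b).

If $u\neq v$ have lifts $\tilde u,\tilde v\in U_{t_i}(\gamma,12\eps)$, then these lifts lie in $U_b(\gamma,24\eps)$ by~\eqref{eq:stable}. So $u$ and $v$ were joined by a bridge, which lifts to a path from $\tilde u$ to $\gamma^j\tilde v$ for some $j$. Both of these points lie in the convex set $U_{t_i}(\gamma,12\eps)$, which proves (c).
\end{proof}

\begin{claim}\label{claim:moves}
For suitable universal $D$ and $K$, and suitable lifts of the vertices, the labelled graph $\G_L$ is obtained from $\G_0$ by at most $C(\sqrt g\,R+g)$ moves.
\end{claim}

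\begin{proof}
Take for $D$ the degree bound of Claim~\ref{claim:degree}. The lifts and edge numbers of $\G_0$ are fixed once and for all. Suppose that a vertex $u$ is created at time $t_i$ with $i\geq1$. The graph present just before is adapted to $h_{t_i}$, so there is a connector $c$ from $u$ to one of its vertices $v$. Choose the lift of $u$ so that $c$ has trivial label.

A new edge $e$ leaving $u$ has the same label as the path $c^{-1}e$, or as $c^{-1}ec$ if $e$ is a loop. This path joins $v$ to an old vertex and has bounded size by Claim~\ref{claim:size}. By Lemma~\ref{lem:paths} it is homotopic to a product of boundedly many edges and powers of loop edges. Reducing the exponents modulo $m$ changes neither the label nor the end vertex. Hence the creation of $u$ is an insertion with anchor $v$, for a universal $K$.

It remains to count the moves. By~\eqref{eq:mean}, $\nu_t(v)$ is at most $C$ times the integral of $|\mu_t|$ over the ball of radius $2$ about $\tilde v$ in the universal cover. For $t\in[t_i,t_{i+1}]$, Claim~\ref{claim:degree} shows that the balls of radius $2$ about all lifts of vertices of $\G_i$ have bounded overlap. Therefore
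\[
  \sum_{v\in\G_i}\nu_t(v)\leq C\int_S|\mu_t|\,dA_t\leq C\sqrt g\,\|\mu_t\|.
\]
Integrate this over $[0,1]$. Each deleted vertex contributes at least $1/4$ to the left side, so there are at most $C\sqrt g\,(R+1)$ deletions. Since $\G_L$ has at most $Cg$ vertices, the number of insertions exceeds the number of deletions by at most $Cg$.
\end{proof}

By Lemma~\ref{lem:encoding} and Claim~\ref{claim:moves}, as $\phi$ varies there are at most $m^{C(\sqrt g\,R+g)}$ possibilities for the labelled graph $\G_L$, up to isomorphism. We now recover $\rho\circ\phi_*$ from $\G_L$ and a small amount of further data.

For each vertex $v$ of $\G_0$ choose a connector $c_v$, for the metric $h_1$, from $f(v)$ to a vertex of $\G_L$. For an edge $e$ of $\G_0$ from $v$ to $v'$, let $\lambda(e)\in G$ be the label of the path $c_v^{-1}f(e)c_{v'}$. This path has size at most $30$, because $f$ is an isometry. By Lemma~\ref{lem:paths}, and with $K\geq60$, the element $\lambda(e)$ is the label of a word at some vertex of $\G_L$. So, given $\G_L$, it has at most $Cg\,m^C$ possible values. As $\G_0$ has at most $Cg$ edges, there are at most $(gm)^{Cg}$ possibilities for the function $\lambda$.

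Fix a vertex $v_0$ of $\G_0$. By Lemma~\ref{lem:paths}, every loop in $S$ based at $v_0$ is homotopic to a closed edge path $e_1\cdots e_s$ of $\G_0$. The product $\lambda(e_1)\cdots\lambda(e_s)$ is the label of $c_{v_0}^{-1}f(e_1\cdots e_s)c_{v_0}$. Hence $\lambda$ determines $\rho\circ\phi_*$ up to conjugacy. Multiplying the two counts proves the theorem.
\end{proof}

\subsection{Proof of the main theorem}
We first turn the count into a lower bound for diameters.

\begin{proposition}\label{prop:lower}
Let $G$ be a finite group generated by $n<g$ elements, of exponent dividing $m\geq2$. There is a homomorphism $\rho\colon\Pi\to G$ such that every $\Gamma\leq\Mod_g$ fixing the conjugacy class of $\rho$ satisfies
\[
  (g-n)\log|G|\leq C\sqrt g\,\diam(\teich_g/\Gamma)\log m+Cg\log(gm),
\]
where $C$ is universal.
\end{proposition}

\begin{proof}
View $S$ as the boundary of a handlebody, so that $\Pi$ surjects onto the free group on $x_1,\dots,x_g$. Define $\rho$ by sending $x_1,\dots,x_n$ to generators of $G$ and the other $x_j$ to $1$.

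Each automorphism which replaces $x_j$ by $x_jx_i^{\pm1}$, $i\neq j$, and fixes the other generators is induced by a handle slide, and hence by a mapping class of $S$. Composing these, we can give $x_{n+1},\dots,x_g$ arbitrary images in $G$ while keeping the images of $x_1,\dots,x_n$. No two of the resulting homomorphisms are conjugate, since a conjugating element would commute with the generators of $G$. So the conjugacy class of $\rho$ has an orbit under $\Mod_g$ with at least $|G|^{g-n}$ elements.

Let $R>\diam(\teich_g/\Gamma)$. For each $\phi\in\Mod_g$ there is $\gamma\in\Gamma$ with $\dwp(X_g,\gamma\phi X_g)\leq R$, and $\rho\circ(\gamma\phi)_*$ is conjugate to $\rho\circ\phi_*$. Theorem~\ref{thm:count} therefore gives $|G|^{g-n}\leq m^{C\sqrt g\,R}(gm)^{Cg}$. Take logarithms, and let $R$ decrease to the diameter.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq1$ there are constants $c_k,C_k>0$ with the following property. For every $g\geq2$, every prime $p$ and every group $\Gamma$ with $\J_g(k)\leq\Gamma\leq\J_g^p(k)$,
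\[
  c_k\,g^{k+1/2}\leq\diam(\teich_g/\Gamma)\leq C_k\,g^{k+1/2}.
\]
\end{theorem}

\begin{proof}
Let $Y,Z\in\teich_g$. By~\eqref{eq:CP} there are $\alpha,\beta\in\Mod_g$ such that $\alpha X_g$ and $\beta X_g$ are within $C\sqrt g\log g$ of $Y$ and $Z$ respectively. By Proposition~\ref{prop:upper}, the coset $\alpha^{-1}\beta\J_g(k)$ contains an element $\phi$ with $\dwp(X_g,\phi X_g)\leq Cg^{k+1/2}$. Since $\J_g(k)$ is normal, we can write $\phi=\alpha^{-1}\gamma\beta$ with $\gamma\in\J_g(k)\leq\Gamma$. Then
\[
  \dwp(Y,\gamma Z)\leq2C\sqrt g\log g+Cg^{k+1/2},
\]
which proves the upper bound.

For the lower bound, put $n=\lfloor g/2\rfloor$. Consider the free associative $\F_p$-algebra on $\xi_1,\dots,\xi_n$, modulo the monomials of degree greater than $k$. Let $G$ be the group of units generated by the elements $1+\xi_i$. Every element of $G$ has the form $1+y$, where $y$ has no constant term, and $(1+y)^{p^k}=1+y^{p^k}=1$. So we may take $m=p^k$.

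For $i_1<\dots<i_k$, the iterated commutator of $1+\xi_{i_1},\dots,1+\xi_{i_k}$ equals $1$ plus the iterated Lie bracket of $\xi_{i_1},\dots,\xi_{i_k}$. These brackets are nonzero and have no monomial in common, so they are linearly independent. Hence $\log|G|\geq\binom nk\log p$.

Any homomorphism $\rho\colon\Pi\to G$ extends to $\F_p[\Pi]$, and the extension kills the $(k+1)$-st power of the augmentation ideal. Thus $\rho$ factors through $\Pi/\Pi^p_{k+1}$, and $\Gamma$ fixes its conjugacy class. Apply Proposition~\ref{prop:lower} and divide by $\log p\geq\log2$. We obtain
\[
  \frac g2\binom{\lfloor g/2\rfloor}{k}\leq Ck\sqrt g\,\diam(\teich_g/\Gamma)+Cg(k+\log g),
\]
with $C$ universal. The left side has order $g^{k+1}$. This gives the lower bound for all $g$ above a threshold that depends only on $k$. For the finitely many remaining genera we use $\diam(\teich_g/\Gamma)\geq\diam\M_g>0$.
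\end{proof}

\begin{cor}\label{cor:level}
There are universal constants $c,C>0$ such that, for all $g\geq2$ and $N\geq2$,
\[
  c\,g^{3/2}\leq\diam\M_g[N]\leq\diam(\teich_g/\I_g)\leq C\,g^{3/2}.
\]
\end{cor}

\begin{proof}
The space $\M_g[N]$ is the quotient of $\teich_g$ by the kernel of the action on $H_1(S;\Z/N)$. This kernel contains $\I_g=\J_g(1)$, and it is contained in $\J^p_g(1)$ for any prime $p$ dividing $N$. Apply Theorem~\ref{thm:main} with $k=1$ to this kernel and to $\I_g$.
\end{proof}

\begin{cor}\label{cor:metabelian}
Let $g\geq3$ and let $\Gamma$ be the group of mapping classes acting by inner automorphisms on the metabelian quotient $\Pi/\Pi''$. Then $\teich_g/\Gamma$ has infinite diameter.
\end{cor}

\begin{proof}
For a prime $p$, the wreath product $G=(\Z/p)\wr(\Z/p)$ is metabelian and generated by two elements. It has order $p^{p+1}$ and exponent $p^2$. The group $\Gamma$ fixes the conjugacy class of every homomorphism $\Pi\to G$, so Proposition~\ref{prop:lower} gives
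\[
  (g-2)(p+1)\log p\leq2C\sqrt g\,\diam(\teich_g/\Gamma)\log p+Cg\log(gp^2).
\]
If the diameter were finite, this would fail for large $p$.
\end{proof}

\end{document}
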